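# Half-space depth, the Cramér transform and random polytopes: a tangent-line proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazitikos, Giannopoulos and Pafis compared the half-space depth $\varphi$ of a convex body in $\mathbb R^n$ with its Cramér transform $\Lambda^*$, and deduced a threshold for the expected measure of random polytopes. We prove the comparison using only the Brunn–Minkowski inequality, one tangent line and Euler's integral for $n!$. The proof gives $\varphi\le e^{-\Lambda^*}\le n!\,(e/n)^n\varphi$, and this constant is optimal in every dimension. The threshold then follows by a short symmetry argument.

## 1. Introduction

Let $X$ be a random vector in $\mathbb R^n$ with law $\mu$. Its half-space depth $\varphi$ and its Cramér transform $\Lambda^*$ are given by
$$
\varphi(x)=\inf_{\xi\ne0}\mathbb P\big(\langle X-x,\xi\rangle\ge0\big),
\qquad
e^{-\Lambda^*(x)}=\inf_{\xi\in\mathbb R^n}\mathbb E\,e^{\langle X-x,\xi\rangle}.
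$$
Put $\omega=\ln(1/\varphi)$ and $B_t=\{\Lambda^*\le t\}$. Taking $\xi=0$ shows that $\Lambda^*\ge0$. Since $\mathbf 1_{\{y\ge0\}}\le e^y$, every $\mu$ satisfies Chernoff's bound
$$
\varphi\le e^{-\Lambda^*}.\tag{1}
$$

The main theorem of Brazitikos, Giannopoulos and Pafis [1, Theorem 1.1] reverses (1). If $\mu$ is uniform on a centered convex body of volume one, then
$$
\inf_{B_t}\varphi\ge\tfrac1{10}e^{-t-2\sqrt n}\quad(t>0),
\qquad\text{and hence}\qquad
\omega-5\sqrt n\le\Lambda^*\le\omega.\tag{2}
$$
Their threshold for random polytopes rests on this estimate.

### Previous results

The proof of (2) in [1] uses Legendre duality to choose an exponential tilt of $\mu$ with a prescribed barycenter. It then applies Grünbaum's inequality and the Nguyen–Wang varentropy theorem (see [6]) to the tilted measure.

The best previous bound depending only on $n$ is due to Pafis [4]. He proved $\varphi\ge cn^{-1/2}e^{-\Lambda^*}$ with an unspecified absolute constant $c>0$, and showed that the order $n^{-1/2}$ is optimal. His proof also uses tilting and Grünbaum's inequality. It combines them with the variance bound behind self-concordance of $\Lambda^*$ and with the Lovász–Vempala lower bound for log-concave densities. Giannopoulos and Pafis [5] developed the tilting method into a two-sided estimate for all log-concave measures, expressed through a tilted variance.

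Brazitikos and Chasapis [3] proved that, for every log-concave $\mu$ and $0<\varepsilon<1$,
$$
\Lambda^*\ge(1-\varepsilon)\omega+\ln(\varepsilon/2^{1-\varepsilon}).
$$
Their one-dimensional convexity argument is the closest in spirit to ours. After optimizing in $\varepsilon$, its error is of order $\ln\omega(x)$. This is unbounded near the boundary of the body, so the inequality does not give (2).

### What is new

Set
$$
C_n=\frac{n!\,e^n}{n^n}.
$$
Stirling's bounds give $1\le C_n\le e\sqrt n\le e^{\sqrt n}$.

**Theorem 1.** *Let $\mu$ be the uniform probability measure on a convex body $K\subset\mathbb R^n$. Then*
$$
\varphi(x)\le e^{-\Lambda^*(x)}\le C_n\,\varphi(x)\qquad\text{for all }x\in\mathbb R^n.
$$
*For each $n$, no smaller constant than $C_n$ works for all $K$.*

In particular, for all $n\ge1$ and $t>0$,
$$
\inf_{B_t}\varphi\ge\frac{e^{-t}}{e\sqrt n}\ge e^{-t-\sqrt n},
\qquad
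\omega-1-\tfrac12\ln n\le\Lambda^*\le\omega .
$$
This contains both (2) and Pafis's bound.

The main contribution is the proof in Section 2. It needs no change of measure, duality theory, variance bound, density estimate or Grünbaum inequality. To my knowledge, the optimal constant is also new.

Section 3 proves optimality and records two variants. Section 4 deduces the threshold theorems [1, Theorems 1.4 and 1.5]. The appendix is used only to remove a side condition that arises in the original proof of [1, Theorem 1.5].

## 2. Proof of the inequality

The left inequality is (1). For the right one, fix $x$ and $\xi\neq0$, and put
$$
Y=\langle X-x,\xi\rangle,\qquad T(y)=\mathbb P(Y\ge y),\qquad p=T(0).
$$
It suffices to show that $\inf_{s\ge0}\mathbb Ee^{sY}\le C_np$. If $p=1$, take $s=0$. If $p=0$, let $s\to\infty$. So assume $0<p<1$. Since $T$ is continuous, $0$ is an interior point of the interval $\{T>0\}$.

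By convexity of $K$, the caps $K(y)=\{z\in K:\langle z-x,\xi\rangle\ge y\}$ satisfy
$$
(1-\lambda)K(y)+\lambda K(y')\subseteq K\big((1-\lambda)y+\lambda y'\big),\qquad 0\le\lambda\le1 .
$$
The Brunn–Minkowski inequality states that $|A+B|^{1/n}\ge|A|^{1/n}+|B|^{1/n}$ for nonempty compact sets. It follows that $T^{1/n}$ is concave on $\{T>0\}$, so it lies below a tangent (supporting) line at $0$.

Write the slope of this line as $-sp^{1/n}/n$. Then $s>0$, because $T(y)=1>p$ for very negative $y$. Thus
$$
T(y)\le p\,\Big(1-\frac{sy}{n}\Big)_+^{\,n}\qquad\text{for all }y\in\mathbb R.\tag{3}
$$
For this same $s$, Fubini's theorem and the substitution $w=n-u$ give
$$
\mathbb Ee^{sY}=\int_{-\infty}^{\infty}e^u\,T(u/s)\,du
\le p\int_{-\infty}^{n}e^u\Big(1-\frac un\Big)^n du
=p\,\frac{e^n}{n^n}\int_0^\infty w^ne^{-w}\,dw=C_n\,p .\qquad\blacksquare
$$

Geometrically, (3) compares the caps of $K$ with those of a cone. Comparison with a cone is a classical device, used for example by Grünbaum [7]. The simplification comes from reading $s$ off the tangent line, so that we never need to find or analyze the minimizer of $\mathbb Ee^{sY}$.

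## 3. Optimality and two variants

### Optimality of the constant

For $R>n$, take the simplex $K=\{z\in[0,\infty)^n:\sum z_i\le R\}$ and the point $x=(1,\dots,1)$. The half-space $\{\sum z_i\le n\}$ shows that
$$
|K|\,\varphi(x)\le n^n/n!.
$$
On the other hand,
$$
|K|\,e^{-\Lambda^*(x)}=\inf_\xi G_R(\xi),\qquad G_R(\xi)=\int_Ke^{-\langle\xi,z-x\rangle}dz .
$$

As $R\to\infty$, the convex functions $G_R$ converge uniformly on $Q=[\frac12,2]^n$ to $\prod_i(e^{\xi_i}/\xi_i)$. This limit attains its minimum $e^n$ only at the interior point $(1,\dots,1)$. For large $R$, the minimum of $G_R$ on $Q$ is therefore attained in the interior of $Q$, and by convexity it is a global minimum. Hence $\inf G_R\to e^n$, and
$$
\liminf_{R\to\infty}\frac{e^{-\Lambda^*(x)}}{\varphi(x)}\ge\frac{e^n}{n^n/n!}=C_n .
$$
This completes the proof of Theorem 1. $\blacksquare$

### Two variants

Suppose that $\mu$ has a density and is $\kappa$-concave with $\kappa>0$. Then $T^\kappa$ is concave on $\{T>0\}$. Section 2 applies with $\alpha=1/\kappa$ in place of $n$, and gives
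$$
e^{-\Lambda^*}\le\Gamma(\alpha+1)(e/\alpha)^\alpha\,\varphi .
$$
This is [4, Theorem 4.1] with an explicit constant.

Suppose instead that $\mu$ has a log-concave density. The tangent line to the concave function $\ln T$ gives $T(y)\le\min\{1,pe^{-sy}\}$ for some $s>0$. For $0<\lambda<1$ we obtain
$$
\mathbb Ee^{\lambda sY}\le\int_{\mathbb R}\lambda e^{\lambda u}\min\{1,pe^{-u}\}\,du=\frac{p^\lambda}{1-\lambda}.
$$
The cases $p\in\{0,1\}$ are handled as before. Hence
$$
\Lambda^*\ge\lambda\,\omega+\ln(1-\lambda).\tag{4}
$$
This is the Brazitikos–Chasapis inequality without the factor $2^{1-\varepsilon}$.

## 4. The threshold

Let $X_1,X_2,\dots$ be independent with law $\mu$, and let $K_N=\operatorname{conv}\{X_1,\dots,X_N\}$.

The use of depth to study $K_N$ goes back to Dyer, Füredi and McDiarmid [8]. Pointwise estimates of the following kind are due to Hayakawa, Lyons and Oberhauser [9]. Our proof uses the symmetry argument behind the sampling lemma of Gärtner and Welzl [10].

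**Lemma 2.** *For every $\mu$, every $x\in\mathbb R^n$ and every $N\ge1$,*
$$
\mathbb P(x\in K_N)\le N\varphi(x),\qquad \varphi(x)\,\mathbb P(x\notin K_N)\le\frac{n+1}{N+1}.
$$

*Proof.* If $x\in K_N$, every closed half-space containing $x$ contains some $X_i$. A union bound gives the first inequality.

Call an index $i\le N+1$ *essential* if deleting $X_i$ strictly increases the distance from $x$ to the convex hull of $X_1,\dots,X_{N+1}$. By Carathéodory's theorem, the point of $K_{N+1}$ nearest to $x$ is a convex combination of at most $n+1$ of the $X_i$. So at most $n+1$ indices are essential. By symmetry, the index $N+1$ is essential with probability at most $(n+1)/(N+1)$.

Now condition on $X_1,\dots,X_N$ with $x\notin K_N$, and let $y$ be the point of $K_N$ nearest to $x$. With probability at least $\varphi(x)$ we have $\langle X_{N+1}-x,x-y\rangle\ge0$. In that case
$$
\langle X_{N+1}-y,x-y\rangle\ge|x-y|^2>0 .
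$$
Moving slightly from $y$ towards $X_{N+1}$ then decreases the distance to $x$, so $N+1$ is essential. $\blacksquare$

Let $m$ and $\sigma^2$ be the mean and variance of $\Lambda^*(X)$. Both are finite for a convex body. To see this, assume $0\in\operatorname{int}K$ and let $r=\|x\|_K<1$. The inclusion $x+(1-r)K\subseteq K$ gives $\varphi(x)\ge(1-r)^n\varphi(0)$. Thus $\Lambda^*(x)\le\omega(0)-n\ln(1-r)$, and $\|X\|_K$ has the bounded density $nr^{n-1}$ on $[0,1]$.

**Theorem 3.** *Suppose $0<\sigma<\infty$ and $0<\delta<1$. Put $h=\sigma\sqrt{2/\delta}$ and $A_n=(n+1)C_n$.*

*(a) For every $\mu$, if $\ln N\le m-h-\ln(2/\delta)$, then $\mathbb E\mu(K_N)\le\delta$.*

*(b) For $\mu$ uniform on a convex body, if $\ln N\ge m+h+\ln(2A_n/\delta)$, then $\mathbb E\mu(K_N)\ge1-\delta$.*

*Proof.* We have $\mathbb E\mu(K_N)=\int\mathbb P(x\in K_N)\,d\mu(x)$. Applying Lemma 2 and (1) outside $B_t$ gives
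$$
\mathbb E\mu(K_N)\le\mu(B_t)+Ne^{-t}.
$$
For a convex body, applying Lemma 2 and Theorem 1 inside $B_t$ gives
$$
\mathbb E\mu(K_N)\ge\mu(B_t)-A_ne^t/N.
$$
By Chebyshev's inequality, $\mu(B_{m-h})\le\delta/2$ and $\mu(B_{m+h})\ge1-\delta/2$. Take $t=m-h$ for (a) and $t=m+h$ for (b). $\blacksquare$

### The formulation in [1]

Let $\mu$ have a log-concave density $f$. Let $L_\mu=\|f\|_\infty^{1/n}(\det\operatorname{Cov}\mu)^{1/(2n)}$ be its isotropic constant, and put $\beta=\sigma^2/m^2$. Theorems 1.4 and 1.5 of [1] assume that
$$
n/L_\mu^2\ge c_2\ln(2/\delta)\sqrt{\delta/\beta}\tag{H}
$$
for a sufficiently large absolute constant $c_2$. They also assume $8\beta<\delta$ and $2\beta<\delta$ respectively, which we do not need. Their conclusions are contained in the following statement.

**Corollary 4.** *Let $0<\delta<1$ and $0<\sigma<\infty$, and assume (H).*

*(a) If $\ln N\le(1-\sqrt{8\beta/\delta})\,m$, then $\mathbb E\mu(K_N)\le\delta$.*

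*(b) If $\mu$ is uniform on a convex body and $\ln N\ge(1+\sqrt{8\beta/\delta})\,m$, then $\mathbb E\mu(K_N)\ge1-\delta$.*

*Proof.* Since $m\sqrt{8\beta/\delta}=2h$, we only have to bound the logarithmic terms in Theorem 3 by $h$.

To use (H) we need the same external result as [1]. By [2], there are absolute constants $c,n_0$ such that $\int\varphi\,d\mu\le\exp(-cn/L_\mu^2)$ for all log-concave $\mu$ in dimension $n\ge n_0$. Jensen's inequality and (4) with $\lambda=\frac12$ then give
$$
m\ge\frac{cn}{2L_\mu^2}-\ln2\qquad(n\ge n_0).
$$
In every dimension, $\omega\ge2$ on a half-space of measure $e^{-2}$, so (4) also gives $m\ge e^{-2}(1-\ln2)$. Since $L_\mu$ is bounded below by an absolute constant, these bounds yield $m\ge c'n/L_\mu^2$ for all $n$. Therefore (H) implies
$$
h\ge c'c_2\ln(2/\delta)\ge2\ln(2/\delta)\tag{5}
$$
when $c_2$ is large enough. This proves (a).

For (b), it remains to check that $h\ge2\ln A_n$. Proposition 5 below gives $h\ge\sigma\ge c\,n^{1/4}/\ln n$, which suffices when $n$ exceeds an absolute constant. In the remaining dimensions, the first inequality in (5) suffices after enlarging $c_2$. $\blacksquare$

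The proof of (b) in [1] requires $h\ge4\sqrt n$, written there as $2\sqrt n\le\varepsilon m/2$. Under that requirement the appendix is unnecessary, because $\ln A_n\le2\sqrt n$. However, I do not see how to derive the requirement from (H). The appendix is included so that the statement is proved exactly as printed.

## Appendix. A lower bound for the variance

Theorems 1 and 3 do not depend on this appendix.

Let $P=P_n\ge1$ be the least constant such that
$$
\operatorname{Var}g(Z)\le P\,\mathbb E|\nabla g(Z)|^2\tag{6}
$$
for all smooth $g$ and all log-concave $Z$ in $\mathbb R^n$ with mean zero and identity covariance. Klartag [11] proved that $P_n\le C\ln n$ for $n\ge2$.

**Proposition 5.** *For the uniform measure on a convex body $K\subset\mathbb R^n$, we have $\sigma^2\ge\sqrt n/(56P^2)$.*

*Proof.* **Change of variables.** Let $\Lambda(\xi)=\ln\mathbb Ee^{\langle\xi,X\rangle}$. It is standard that $\nabla\Lambda$ is a diffeomorphism from $\mathbb R^n$ onto $\operatorname{int}K$. (See [5, Section 2]; that paper also works radially in these coordinates.) Hence $\rho=\det(\nabla^2\Lambda)/|K|$ is a probability density on $\mathbb R^n$. Write $\mathbb E_\rho$ for integration against it. The function
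$$
F(\xi)=\Lambda^*(\nabla\Lambda(\xi))=\langle\xi,\nabla\Lambda(\xi)\rangle-\Lambda(\xi)
$$
has mean $m$ and variance $\sigma^2$ under $\rho$.

Let $D=\langle\xi,\nabla\rangle$, and define
$$
v=DF=\langle\nabla^2\Lambda(\xi)\,\xi,\xi\rangle,\qquad
\ell_k(\xi)=\frac{d^k}{dt^k}\Big|_{t=1}\ln\rho(t\xi)\quad(k=1,2).
$$

**Pointwise bounds.** Fix $\xi$. Let $W$ have density proportional to $e^{\langle\xi,z\rangle}\mathbf 1_K(z)$. Its covariance is $\Sigma=\nabla^2\Lambda(\xi)$. Put
$$
Z=\Sigma^{-1/2}(W-\mathbb EW),\qquad a=\Sigma^{1/2}\xi,\qquad U=\langle a,Z\rangle .
$$
Then $\mathbb EU^2=|a|^2=v$. The Nguyen–Wang theorem (see [6]) states that $\operatorname{Var}\ln q(W)\le n$ whenever $W$ has a log-concave density $q$ on $\mathbb R^n$. Here it gives $v\le n$.

The derivatives of $\Lambda$ at $\xi$ are the cumulants of $W$. Thus $M(t)=\Sigma^{-1/2}\nabla^2\Lambda(t\xi)\Sigma^{-1/2}$ satisfies
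$$
M(1)=I,\qquad M'(1)=B:=\mathbb E[UZZ^{\mathsf T}],\qquad M''(1)=\mathbb E[U^2ZZ^{\mathsf T}]-vI-2aa^{\mathsf T}.
$$
Differentiating $\ln\det M(t)$ gives
$$
\ell_1=\operatorname{Cov}(U,|Z|^2),\qquad
\ell_2=\operatorname{Cov}(U^2,|Z|^2)-2v-\operatorname{tr}B^2 .
$$
By (6),
$$
\operatorname{Var}|Z|^2\le4Pn,\qquad \operatorname{Var}U^2\le4Pv^2,\qquad \operatorname{Var}\langle BZ,Z\rangle\le4P\operatorname{tr}B^2 .
$$
Since $\operatorname{tr}B^2=\operatorname{Cov}(U,\langle BZ,Z\rangle)$, Cauchy–Schwarz gives $\operatorname{tr}B^2\le4Pv$. Applying Cauchy–Schwarz to the other two covariances, we get
$$
\ell_1^2\le4Pnv,\qquad|\ell_2|\le4P\sqrt n\,v+2v+4Pv\le10P\sqrt n\,v.\tag{7}
$$

**Integration by parts.** Put $S=n+\ell_1$. Then $\operatorname{div}(\rho\,\xi)=S\rho$ and $DS=\ell_1+\ell_2$. By (7) and $v\le n$, the functions $S$, $DS$ and $DF$ are bounded. Therefore
$$
\mathbb E_\rho[Dg]=-\mathbb E_\rho[gS]\qquad\text{for }g=1,\ S,\ F.
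$$
To justify this, insert a cutoff $\chi(\xi/R)$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. Its $D$-derivative is uniformly bounded and tends to $0$ pointwise as $R\to\infty$, so dominated convergence applies.

Let $V=\mathbb E_\rho v$. Taking $g=1$ gives $\mathbb E_\rho S=0$, that is, $\mathbb E_\rho\ell_1=-n$. By (7), $n^2\le4PnV$, so $n\le4PV$. Taking $g=S$ gives
$$
\mathbb E_\rho S^2=n-\mathbb E_\rho\ell_2\le4PV+10P\sqrt n\,V\le14P\sqrt n\,V.
$$
Finally, taking $g=F$ gives, as in the Cramér–Rao inequality,
$$
V^2=\big(\mathbb E_\rho[(F-m)S]\big)^2\le14P\sqrt n\,V\sigma^2 .
$$
Hence $\sigma^2\ge V/(14P\sqrt n)\ge\sqrt n/(56P^2)$. $\blacksquare$

## References

1. S. Brazitikos, A. Giannopoulos, M. Pafis, *Threshold for the expected measure of random polytopes*, arXiv:2208.04177.
2. S. Brazitikos, A. Giannopoulos, M. Pafis, *Half-space depth of log-concave probability measures*, Probab. Theory Related Fields (2024); arXiv:2201.11992.
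3. S. Brazitikos, G. Chasapis, *Sharp estimates for the Cramér transform of log-concave measures and geometric applications*, arXiv:2405.07253.
4. M. Pafis, *Cramér transform, half-space depth and threshold phenomena for convex bodies*, arXiv:2608.29972.
5. A. Giannopoulos, M. Pafis, *Wet-part doubling for log-concave probability measures*, arXiv:2611.29020.
6. M. Fradelizi, M. Madiman, L. Wang, *Optimal concentration of information content for log-concave densities*, in High Dimensional Probability VII, Birkhäuser, 2016.
7. B. Grünbaum, *Partitions of mass-distributions and of convex bodies by hyperplanes*, Pacific J. Math. 10 (1960).
8. M. Dyer, Z. Füredi, C. McDiarmid, *Volumes spanned by random points in the hypercube*, Random Structures Algorithms 3 (1992).
9. S. Hayakawa, T. Lyons, H. Oberhauser, *Estimating the probability that a given vector is in the convex hull of a random sample*, arXiv:2101.04250.
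10. B. Gärtner, E. Welzl, *A simple sampling lemma: analysis and applications in geometric optimization*, Discrete Comput. Geom. 25 (2001).
11. B. Klartag, *Logarithmic bounds for isoperimetry and slices of convex sets*, Ars Inveniendi Analytica (2023); arXiv:2303.14938.
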